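\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Light Dark Matter as the Origin of a Strong Electroweak Phase Transition\\ with a 125 GeV Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model with two real singlets was proposed as a common origin of
light dark matter and a strongly first order electroweak phase transition, with
the caveat that a 125 GeV Higgs boson would rule out the transition. We show
that the transition survives, because the dark matter field can drive it. For
every dark matter mass from 1 to 5 GeV we construct couplings that give both the
observed thermal relic density and a completed transition with $v(T)/T>1.3$. The
derivation is analytic. At any temperature, each local minimum of the one-loop
potential has a Higgs field that is either zero or above 171 GeV. The relic
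density is bounded without assuming kinetic equilibrium with the plasma. The
solutions satisfy the limits from direct detection, the cosmic microwave
background and Higgs decays. At 1 GeV they can also reproduce the Belle II
excess in $B^{+}\rightarrow K^{+}+\text{invisible}$.
\end{abstract}
\maketitle

\section{Introduction}

The Standard Model (SM) accounts for neither the dark matter (DM) nor the baryon
asymmetry of the Universe. It has no suitable stable particle, and its
electroweak phase transition (EWPT) is a crossover \cite{DR}, whereas
electroweak baryogenesis needs a strongly first order one. It is natural to ask
whether one light scalar sector can supply both ingredients. The question is
timely, since xenon detectors now reach DM masses of a few GeV \cite{XENON,LZ},
and Belle II has reported an excess in $B^{+}\rightarrow K^{+}$ decays with
missing energy \cite{BelleII}.

Ahriche and Nasri \cite{AN} studied this question in the two-singlet model of
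Ref.~\cite{AGN}. For DM lighter than 20 GeV they found a strong EWPT when the
two CP-even scalars have masses of $20$--$70$ GeV and $280$--$400$ GeV. They
concluded that a Higgs boson at 125 GeV would leave no first order transition
for such light DM. Their potential, however, was evaluated with the DM field set
to zero.

The ingredients needed to go further are known separately. A singlet that
condenses before the EWPT produces a tree-level barrier \cite{EKR}. Numerical
studies show that this works for light singlets too \cite{KRS,OG}. A lone
singlet of this kind is not viable as the full thermal DM \cite{CK,CHL}. With a
second scalar, the relic density and a strong EWPT have been obtained together,
typically with new states near the weak scale \cite{GG,CHL}. On the DM side,
resonant annihilation \cite{GS} through a light Higgs-mixed mediator gives a
viable scalar relic at the GeV scale \cite{BCMW}, and Higgs-mixed mediators can
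fit the Belle II data \cite{MNT,HKK}. We know of no earlier demonstration that a
GeV-scale field can be all of the thermal DM and also make the EWPT strong.

In this work we give such a demonstration in the model of Ref.~\cite{AN}, with
the Higgs mass fixed at 125 GeV. We take the two-step mechanism from
Ref.~\cite{EKR} and the resonance from Refs.~\cite{GS,BCMW}. Within the
approximations stated below, the results are:

\textbf{1)} For an explicit family of couplings, the EWPT is first order, has
$v(T)/T>1.3$, and is complete by $T=80$ GeV. No tunneling calculation is needed.

\textbf{2)} For every DM mass from 1 to 5 GeV, a member of the family has the
observed relic density, with early kinetic decoupling included.

\textbf{3)} The nucleon cross section is below $1.4\times10^{-45}$ cm$^{2}$. At
5 GeV it is within a factor of ten of the XENONnT limit. Exotic Higgs decays are
below $4\%$.

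\textbf{4)} For 1 GeV DM there is a solution with
$Br(B^{+}\rightarrow K^{+}+2\,\mathrm{DM})\simeq7\times10^{-6}$, at the
invariant mass preferred by Belle II.

Dimensionful numbers are in powers of GeV unless a unit is shown.

\section{The model}

The model contains the doublet $H$ and two real singlets $S_{0}$ and $\chi_{1}$,
each odd under its own $\mathbb{Z}_{2}$. In the vacuum
$\langle\chi_{1}\rangle=v_{1}$ and $\langle S_{0}\rangle=0$, so $S_{0}$ is
stable. In the variables $x=h^{2}=2|H|^{2}$, $y=\chi_{1}^{2}$ and
$z=S_{0}^{2}$, the potential is
\begin{align}
V_{0}={}&\frac{\lambda_{h}}{4}(x-v^{2})^{2}+\frac{\lambda_{\chi}}{4}(y-v_{1}^{2})^{2}
+\frac{\lambda_{h\chi}}{2}(x-v^{2})(y-v_{1}^{2})\nonumber\\
&+\frac{z}{2}\left[m_{0}^{2}+\lambda_{hS}(x-v^{2})+\lambda_{\chi S}(y-v_{1}^{2})\right]
+\frac{\lambda_{S}}{4}z^{2},
\end{align}
where $v=246$ and $m_{0}$ is the DM mass. The couplings
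$(\lambda,\eta_{1},\eta_{0},\lambda_{1},\lambda_{0},\eta_{01})$ of
Ref.~\cite{AN} equal
$(6\lambda_{h},6\lambda_{\chi},6\lambda_{S},2\lambda_{h\chi},2\lambda_{hS},2\lambda_{\chi S})$.

The light mass eigenstate is
$h_{1}=\cos\theta\,\delta\chi_{1}+\sin\theta\,\delta h$, with mass $m_{1}$. The
orthogonal state $h_{2}$ has $m_{2}=125$. Then
\begin{equation}
\lambda_{h}=\frac{m_{2}^{2}\cos^{2}\theta+m_{1}^{2}\sin^{2}\theta}{2v^{2}},\quad
\lambda_{\chi}=\frac{m_{1}^{2}\cos^{2}\theta+m_{2}^{2}\sin^{2}\theta}{2v_{1}^{2}},\quad
\lambda_{h\chi}=-\frac{(m_{2}^{2}-m_{1}^{2})\sin2\theta}{4vv_{1}}.
\end{equation}
We consider the family
\begin{equation}
v_{1}=\frac{v}{4},\qquad\lambda_{hS}=\frac{2m_{0}^{2}}{v^{2}},\qquad
\lambda_{\chi S}=2\lambda_{hS},\qquad
\lambda_{S}=\frac{\lambda_{hS}^{2}}{\kappa},\qquad\kappa=0.18,
\label{family}
\end{equation}
with three free parameters in the ranges
\begin{equation}
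1\leq m_{0}\leq5,\qquad2\leq m_{1}\leq11,\qquad0\leq\theta\leq5\times10^{-3}.
\label{range}
\end{equation}
Throughout these ranges $\lambda_{h}=0.1291$ to the digits shown, and
\begin{equation}
\lambda_{hS}<8.3\times10^{-4},\qquad-2.6\times10^{-3}<\lambda_{h\chi}\leq0,\qquad
\frac{\lambda_{h\chi}^{2}}{\lambda_{\chi}}\leq\frac{m_{2}^{4}\theta^{2}}{2v^{2}m_{1}^{2}}<0.0127.
\label{small}
\end{equation}
The trilinear terms $\frac{1}{2}g_{i}h_{i}S_{0}^{2}$ have
\begin{equation}
g_{1}=\frac{2m_{0}^{2}}{v}(\cos\theta+2\sin\theta),\qquad
g_{2}=\frac{2m_{0}^{2}}{v}(2\cos\theta-\sin\theta).
\label{gi}
\end{equation}

The DM self-coupling played no role in Ref.~\cite{AN}, but here it is decisive.
Its value $\lambda_{S}\simeq6\times10^{-9}m_{0}^{4}$ allows a condensate of
about $13\,\mathrm{TeV}/m_{0}$, which compensates for the feeble portal. This
value is radiatively stable: the portal loops
$(8\lambda_{hS}^{2}+2\lambda_{\chi S}^{2})/16\pi^{2}$ amount to $2\%$ of
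$\lambda_{S}$.\footnote{As usual for a spontaneously broken $\mathbb{Z}_{2}$, we
assume a tiny explicit breaking that removes the $\chi_{1}$ domain walls. A term
$10^{-9}\,\mathrm{GeV}^{3}\chi_{1}$ suffices and is negligible elsewhere.}

\section{First order phase transition}

We keep the complete one-loop contributions of the top quark and the gauge
bosons, in the on-shell scheme \cite{AH} and with Daisy resummation \cite{AE}.
Scalar loops are kept at order $T^{2}$. The effective potential is
\begin{align}
V&=V_{0}+\frac{T^{2}}{2}\left(c_{h}x+c_{\chi}y+c_{S}z\right)+V_{1}(x,T),\label{Veff}\\
V_{1}&=\sum_{i=t,W,Z}n_{i}\left\{\frac{M_{i}^{4}\left(\ln\frac{x}{v^{2}}-\frac{3}{2}\right)+2m_{i}^{2}M_{i}^{2}}{64\pi^{2}}
+\frac{T^{4}}{2\pi^{2}}J_{B,F}\!\left(\frac{M_{i}^{2}}{T^{2}}\right)\right\}
-\frac{T}{12\pi}\,\mathrm{tr}\!\left[(M^{2}+\Pi)^{3/2}-M^{3}\right],\nonumber
\end{align}
with
\begin{equation}
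c_{h}=\frac{\lambda_{h}}{2}+\frac{\lambda_{h\chi}+\lambda_{hS}}{12},\qquad
c_{\chi}=\frac{\lambda_{\chi}}{4}+\frac{\lambda_{h\chi}}{3}+\frac{\lambda_{\chi S}}{12},\qquad
c_{S}=\frac{\lambda_{S}}{4}+\frac{\lambda_{hS}}{3}+\frac{\lambda_{\chi S}}{12}.
\end{equation}
Here $M_{i}^{2}=m_{i}^{2}x/v^{2}$, $(m_{t},m_{W},m_{Z})=(173,80.4,91.2)$,
$(n_{t},n_{W},n_{Z})=(-12,6,3)$, and
$J_{B,F}(\alpha)=\int_{0}^{\infty}p^{2}\ln(1\mp e^{-\sqrt{p^{2}+\alpha}})\,dp$.
The matrix $M^{2}$ is the $4\times4$ gauge boson mass matrix, and
$\Pi=\frac{11}{6}T^{2}\mathrm{diag}(g^{2},g^{2},g^{2},g'^{2})$. We consider
$h\leq1$ TeV, which leaves aside the large-field instability of the SM. The
singlet fields are unrestricted.

We will show that, for all parameters in (\ref{family}) and (\ref{range}), the
local minima of $V$ have three properties:

(i) For $T\geq130$, every minimum has $h=0$.

(ii) At any $T$, every minimum with $h\neq0$ has $S_{0}=0$ and $h>171$.

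(iii) For $T\leq80$, no minimum has $h=0$. At $T=0$ the only minimum is
$(x,y,z)=(v^{2},v_{1}^{2},0)$.

\emph{Bounds on the loops.} A prime denotes $\partial/\partial x$. Define
\begin{equation}
b_{t}=\frac{3m_{t}^{4}}{4\pi^{2}v^{4}}=0.018587,\qquad
b_{V}=\frac{3(2m_{W}^{4}+m_{Z}^{4})}{16\pi^{2}v^{4}}=0.000792,\qquad b=b_{t}-b_{V}.
\end{equation}
The $J$ terms contribute
$\sum_{i}|n_{i}|(m_{i}^{2}/v^{2})\int d^{3}p\,n_{B,F}(E)/[(2\pi)^{3}E]$ to
$2V_{1}'$, where $n_{B,F}$ are the thermal distributions. This is positive and
is largest at $x=0$, where it equals
$(2m_{t}^{2}+2m_{W}^{2}+m_{Z}^{2})T^{2}/4v^{2}=0.33505\,T^{2}$. The matrix
square root is monotone, so $M\leq(M^{2}+\Pi)^{1/2}\leq M+0.886\,T$. The Daisy
contribution to $2V_{1}'$ therefore lies between $-0.0248\,T^{2}$ and zero.
Hence, for all $x$ and $T$,
\begin{equation}
-0.0248\,T^{2}\leq2V_{1}'+b\left[x\ln\frac{x}{v^{2}}+v^{2}-x\right]\leq0.3351\,T^{2}.
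\label{first}
\end{equation}

Each species contributes $-n_{i}m_{i}^{4}L_{i}/16\pi^{2}v^{4}$ to $2V_{1}''$,
where
\begin{equation}
L_{i}=16\pi^{2}T\sum_{n}\int\frac{d^{3}p}{(2\pi)^{3}}\frac{1}{(\omega_{n}^{2}+p^{2}+M_{i}^{2})^{2}}
\end{equation}
is subtracted so as to vanish at $T=0$, $M_{i}=m_{i}$. The part $\bar{L}_{i}$
from the modes with $\omega_{n}\neq0$ is decreasing and convex in $M_{i}^{2}$.
It thus lies between its tangent and its value at $M_{i}=0$:
\begin{equation}
\ln\frac{m_{i}^{2}}{A_{i}T^{2}}-k_{i}\frac{M_{i}^{2}}{T^{2}}\leq\bar{L}_{i}\leq\ln\frac{m_{i}^{2}}{A_{i}T^{2}}.
\label{Lbound}
\end{equation}
The constants are the standard high-temperature coefficients:
$A_{t}=\pi^{2}e^{-2\gamma_{E}}=3.111$, $A_{W,Z}=16A_{t}$,
$k_{W,Z}=\zeta(3)/4\pi^{2}$ and $k_{t}=7\zeta(3)/4\pi^{2}$. The inequalities
themselves hold for any $M_{i}/T$.

The modes with $\omega_{n}=0$ combine with the Daisy term into
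$-(T/12\pi)\,\mathrm{tr}[2M^{3}+(M^{2}+\Pi)^{3/2}]$. This is concave in $x$,
and it contributes at least $-0.0289\,T\sqrt{x}-0.0248\,T^{2}$ to $2V_{1}'$. For
$x\leq v^{2}$ and $T\geq80$ we obtain
\begin{align}
2V_{1}''&\leq b_{t}\ln\frac{m_{t}^{2}}{A_{t}T^{2}}
+b_{V}\left[\ln\frac{A_{W}T^{2}}{m_{W}^{2}}+0.031\frac{m_{Z}^{2}}{T^{2}}\right]<0.0108,
\label{second}\\
2V_{1}'&\geq-bv^{2}+0.3102\,T^{2}-0.0289\,T\sqrt{x}
+b_{t}x\left[\ln\frac{m_{t}^{2}}{A_{t}T^{2}}-0.107\frac{m_{t}^{2}}{T^{2}}\right].
\label{lower}
\end{align}
The middle expression in (\ref{second}) decreases with $T$, so we evaluated it
at $T=80$. To get (\ref{lower}) we integrated (\ref{Lbound}) from $x=0$ and
dropped a positive gauge term.

\emph{Conditions for a minimum.} Define
\begin{align}
F&\equiv2\frac{\partial V}{\partial x}=\lambda_{h}(x-v^{2})+\lambda_{h\chi}(y-v_{1}^{2})+\lambda_{hS}z+c_{h}T^{2}+2V_{1}',\\
G&\equiv\frac{2}{\lambda_{hS}}\frac{\partial V}{\partial z}
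=x+2y-\frac{5}{8}v^{2}+\frac{c_{S}}{\lambda_{hS}}T^{2}+\frac{\lambda_{hS}}{\kappa}z.
\end{align}
By (\ref{small}), $0.0643<c_{h}<0.0647$ and $0.5<c_{S}/\lambda_{hS}<0.502$. At a
minimum $F\geq0$, with equality if $x>0$. Likewise $G\geq0$, with equality if
$z>0$. The condition in the $y$ direction gives
\begin{equation}
y=0\qquad\text{or}\qquad
y\leq v_{1}^{2}-\frac{T^{2}}{4}+\frac{|\lambda_{h\chi}|}{\lambda_{\chi}}\left(x-v^{2}+\frac{T^{2}}{3}\right).
\label{ycond}
\end{equation}
For $v<h\leq1$ TeV, Eqs.~(\ref{small}), (\ref{first}) and (\ref{ycond}) imply
$F\geq[0.116-b\ln(x/v^{2})](x-v^{2})+0.03\,T^{2}>0$. All minima therefore have
$x\leq v^{2}$, and there
\begin{equation}
-0.0043\,T^{2}\leq\lambda_{h\chi}(y-v_{1}^{2})\leq|\lambda_{h\chi}|v_{1}^{2}<10.
\label{chi}
\end{equation}

\emph{Minima with $S_{0}=0$ have a large Higgs field.} Set $z=0$ and use
$G\geq0$. If $y=0$, then $x\geq\frac{5}{8}v^{2}-0.502\,T^{2}$. The same bound
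holds trivially if $x>v^{2}-T^{2}/3$. In the remaining case (\ref{ycond}) gives
$2y\leq v^{2}/8-T^{2}/2$. Altogether,
\begin{equation}
z=0\quad\Longrightarrow\quad x\geq x_{g}(T)\equiv
\min\left\{\tfrac{5}{8}v^{2}-0.502\,T^{2},\ \tfrac{1}{2}v^{2}-0.002\,T^{2}\right\}.
\label{gap}
\end{equation}
The function $x_{g}$ is decreasing, and $x_{g}(130)>29338>171^{2}$.

\emph{At low temperature $S_{0}$ vanishes.} If $z>0$, then $G=0$ gives
$\lambda_{hS}z\leq\kappa(\frac{5}{8}v^{2}-x-\frac{1}{2}T^{2})$. With
(\ref{first}) and (\ref{chi}),
\begin{equation}
F\leq\left(\tfrac{5}{8}\kappa-\lambda_{h}-b\right)v^{2}+10+0.31\,T^{2}
+x\left[b-(\kappa-\lambda_{h})-b\ln\frac{x}{v^{2}}\right].
\end{equation}
The first term is below $-2081$. The maximum of the last term over $x$ is
$bv^{2}e^{-(\kappa-\lambda_{h})/b}<62$. Thus $F<-2009+0.31\,T^{2}$, which is
negative for $T\leq80$. Every minimum at these temperatures therefore has $z=0$,
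and $x>0$ by (\ref{gap}).

At $T=0$ we have $F'=\lambda_{h}-b\ln(x/v^{2})\geq\lambda_{h}$ and
$\lambda_{h}\lambda_{\chi}>\lambda_{h\chi}^{2}$. So $V(x,y,0)$ is strictly
convex for $x\leq v^{2}$, and its minimum is unique. This proves (iii).

\emph{The two condensates cannot coexist.} Suppose that $x>0$ and $z>0$ at a
minimum with $T\geq80$. The Hessian of $2V$ in the $(x,z)$ plane has determinant
$\lambda_{S}F'-\lambda_{hS}^{2}=\lambda_{S}(F'-\kappa)$. By (\ref{second}),
$F'<0.140<\kappa$, so the determinant is negative, a contradiction. Together
with the previous step, this shows that at any temperature a minimum with $x>0$
has $z=0$ and $x\geq x_{g}(T)$.

\emph{At high temperature $h$ vanishes.} Let $T\geq130$. Insert (\ref{lower})
and (\ref{chi}) in $F$, and use
$0.0289\,T\sqrt{x}\leq0.0175\,T^{2}+0.012\,x$. This gives
\begin{equation}
F\geq-8890+0.352\,T^{2}+\left[0.103-b_{t}\ln\frac{T^{2}}{130^{2}}\right]x.
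\end{equation}
Write $\tau=T^{2}-130^{2}$. For $x\leq v^{2}$ the logarithmic term is at most
$0.067\,\tau$ in size. A minimum with $x>0$ would have
$x\geq29338-0.502\,\tau$, and so $F\geq80+0.23\,\tau$. This contradicts $F=0$
and proves (i). Minima with $x>0$ thus exist only for $T<130$, where
$x_{g}>171^{2}$. This proves (ii).

\emph{Thermal history.} The Higgs field is zero at $T=130$ and exceeds 171 at
$T=80$, and no minimum ever lies between these two field values. The
temperatures at which a global minimum has $h=0$ form a closed set, as do those
at which one has $h\geq171$. These two nonempty sets cover $[80,130]$, so they
meet at a critical temperature $T_{c}$. The transition is first order, with
\begin{equation}
80<T_{c}<130,\qquad\frac{v(T_{c})}{T_{c}}>\frac{171}{130}>1.3.
\end{equation}
By (\ref{gap}), the false vacuum has $S_{0}\neq0$. By (iii), it has disappeared
at $T=80$, so the transition completes. The bound on $v(T)/T$ applies to every
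broken minimum. It therefore holds after reheating, and whether bubbles nucleate
in the bulk or on the $S_{0}$ domain walls \cite{BM}.

These statements are exact for the potential (\ref{Veff}). Higher orders can
only be estimated. The omitted scalar loops can raise $F'$ by about
$12\lambda_{h}^{2}/16\pi^{2}\sim10^{-3}$ times a logarithm, compared with the
margin $\kappa-F'>0.04$. The two limiting temperatures may also shift. However,
$x_{g}>T^{2}$ holds up to $T=158$, essentially the SM crossover temperature
$159.5\pm1.5$ \cite{DR}, so the criterion $v(T)/T>1$ is insensitive to such
shifts.

\section{Light dark matter}

The DM annihilates through the resonance
$S_{0}S_{0}\rightarrow h_{1}\rightarrow\mathrm{SM}$. We take
\begin{equation}
\Delta\equiv m_{1}-2m_{0}=m_{0}/200.
\label{Delta}
\end{equation}
The width of $h_{1}$ into SM particles is
$\Gamma=\sin^{2}\theta\,\Gamma_{h}(m_{1})$, where $\Gamma_{h}$ is the width of a
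SM Higgs boson of that mass. The invisible width is
\begin{equation}
\Gamma_{inv}=\frac{g_{1}^{2}}{32\pi m_{1}}\sqrt{1-\frac{4m_{0}^{2}}{m_{1}^{2}}}
\simeq2.3\times10^{-8}m_{0}^{3}.
\end{equation}
We will show that the observed density is reached between
$\Gamma_{-}=5\times10^{-15}m_{0}^{3}$ and $\Gamma_{+}=10^{-12}m_{0}^{3}$. Such
widths exceed the Hubble rate $\mathcal{H}$ at $T\sim m_{1}$ by about $10^{3}$
or more. The dark sector thus thermalizes and loses all memory of the EWPT.

Resonant DM leaves kinetic equilibrium early, so we follow its temperature
$T_{d}$ as well as its density $n$ \cite{BBGH,DG}. We treat the dark sector as a
nonrelativistic Maxwellian gas and neglect its elastic scattering off SM
particles. The Maxwellian form is maintained by
$S_{0}S_{0}\leftrightarrow h_{1}$, which is faster than annihilation by
$\Gamma_{inv}/\Gamma>2\times10^{4}$.\footnote{Small momentum transfers slow the
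relaxation of the shape by a factor of about $u^{2}/10$, where
$u=\Delta/T_{d}$. With $u\gtrsim0.05$ during freeze-out, relaxation is still the
faster process.}

Chemical equilibrium within the dark sector gives an $h_{1}$ density
$n^{2}(4\pi/m_{0}T_{d})^{3/2}e^{-u}$, where $u=\Delta/T_{d}$. The loss and
production rates per DM particle are therefore
\begin{equation}
R=\sigma_{0}n\,\varphi(u),\qquad
P=\sigma_{0}\frac{n_{eq}^{2}}{n}\,\varphi\!\left(\frac{\Delta}{T}\right),\qquad
\varphi(u)=u^{3/2}e^{-u},\qquad
\sigma_{0}=2\Gamma\left(\frac{4\pi}{m_{0}\Delta}\right)^{3/2}.
\end{equation}
Each decay into SM particles removes two DM particles and a kinetic energy
$\Delta+\frac{3}{2}T_{d}$. Each inverse decay adds two particles and
$\Delta+\frac{3}{2}T$. Let $s$ be the entropy density, $a$ the scale factor,
$Y=n/s$ and $\tilde{T}=T+\frac{2}{3}\Delta$. The number and energy balances read
\begin{equation}
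\frac{d\ln Y}{dt}=P-R,\qquad
\frac{d\ln(T_{d}a^{2})}{dt}=R\left(\frac{1}{2}-\frac{u}{3}\right)-P\left(1-\frac{\tilde{T}}{2T_{d}}\right).
\label{boltz}
\end{equation}
They combine into
\begin{equation}
\frac{d}{dt}\ln\left(T_{d}a^{2}\sqrt{Y}\right)=-\frac{Ru}{3}-\frac{P}{2}\left(1-\frac{\tilde{T}}{T_{d}}\right).
\label{mono}
\end{equation}
The observed value $\Omega_{D}\bar{h}^{2}=0.120$ \cite{Planck} corresponds to
$m_{0}Y_{obs}=4.4\times10^{-10}$. We use $s/\mathcal{H}=0.264\sqrt{g_{\ast}}M_{Pl}T$,
with $M_{Pl}=1.22\times10^{19}$.

\emph{The width $\Gamma_{+}$ gives too little DM.} Let $t_{i}$ and $t_{1}$ be
the times at which $m_{0}/T$ equals $15+\ln m_{0}$ and $23+\ln m_{0}$. At
$t_{i}$ the equilibrium rates exceed $400\,\mathcal{H}$, so $Y$ and $T_{d}$ are
within about $5\%$ of equilibrium. At that time $m_{0}Y_{eq}<2.2\times10^{-7}$.
After $t_{1}$, as long as $Y\geq Y_{obs}$, one has $\int P\,dt<0.01$. We drop
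the source after $t_{1}$, which is a percent-level approximation.

Consider first $t_{i}\leq t\leq t_{1}$. By (\ref{boltz}), while $u\leq3/2$ the
product $T_{d}a^{2}$ can decrease only if $T_{d}>T/2$. Since $Ta^{2}$ grows,
$T_{d}a^{2}\geq T_{i}a_{i}^{2}/2$. The number of entropy degrees of freedom
falls by less than a factor of two over this interval \cite{Borsanyi}. Hence
\begin{equation}
u\leq2\frac{\Delta}{T_{i}}\left(\frac{a_{1}}{a_{i}}\right)^{2}<0.6.
\end{equation}
Over the same interval,
\begin{equation}
Q\equiv Y\max\left(1,T_{d}^{2}/\tilde{T}^{2}\right)\leq\bar{Y}\equiv4\times10^{-7}/m_{0}.
\label{Q}
\end{equation}
Indeed, this holds at $t_{i}$. When $T_{d}\geq\tilde{T}$, $Q$ decreases by
(\ref{mono}), because $\tilde{T}a^{2}$ grows. When $T_{d}\leq\tilde{T}$ and
$Y=\bar{Y}$, the growth of $\varphi$ below $u=3/2$ gives
$R/P\geq(\bar{Y}/Y_{eq})^{2}(T/\tilde{T})^{3/2}>1$, so $Q$ again decreases.

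Now take $t\geq t_{1}$. Write $u_{1}=u(t_{1})$ and $\bar{u}=\max(u_{1},0.1)$,
and note that $\Delta/\tilde{T}_{1}>0.1$. Equations (\ref{boltz}), (\ref{mono})
and (\ref{Q}) give
\begin{equation}
u\geq\bar{u}\left(\frac{a}{a_{1}}\right)^{2}\left(\frac{Y}{\bar{Y}}\right)^{1/2},
\qquad\frac{du}{d\ln a}\leq2u\quad\text{for }u\leq\frac{3}{2}.
\label{ubounds}
\end{equation}
Suppose that $Y$ stays above $Y_{obs}$. The first bound then forces $u$ to reach
$3/2$ while $T>2$ MeV. Until then $g_{\ast}>10$, so
$(s/\mathcal{H})(a/a_{1})\geq0.264\sqrt{10}\,M_{Pl}T_{1}$. We write
$u^{3/2}=u^{1/2}u$ and apply one of the bounds (\ref{ubounds}) to each factor:
\begin{equation}
\frac{dY^{-5/4}}{d\ln a}=\frac{5}{4}\frac{s\sigma_{0}}{\mathcal{H}}\frac{u^{3/2}e^{-u}}{Y^{1/4}}
\geq0.52\,\frac{M_{Pl}T_{1}\sigma_{0}\sqrt{\bar{u}}}{\bar{Y}^{1/4}}\,e^{-u}\frac{du}{d\ln a}.
\end{equation}
Integrating up to $u=3/2$,
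\begin{equation}
Y^{-5/4}\geq0.52\,\frac{M_{Pl}T_{1}\sigma_{0}}{\bar{Y}^{1/4}}\sqrt{\bar{u}}\left(e^{-u_{1}}-e^{-3/2}\right).
\label{Ybound}
\end{equation}
For $u_{1}\leq0.6$ the product $\sqrt{\bar{u}}\,(e^{-u_{1}}-e^{-3/2})$ is
smallest at $u_{1}=0.1$, where it exceeds $0.21$. With $T_{1}>m_{0}/24.7$ and
$\sigma_{0}=2.52\times10^{-7}$, we find $m_{0}Y<4.2\times10^{-10}$. This
contradicts the supposition, so $Y$ falls below $Y_{obs}$.

\emph{The width $\Gamma_{-}$ gives too much DM.} Since $\varphi\leq0.41$ and
$P\geq0$, integrating the first of Eqs.~(\ref{boltz}) from a temperature $T_{0}$
gives
\begin{equation}
\frac{1}{Y_{\infty}}\leq\frac{1}{Y(T_{0})}+0.11\sqrt{g_{\ast}}\,M_{Pl}T_{0}\sigma_{0},
\label{over}
\end{equation}
where $\sqrt{g_{\ast}}$ is its largest effective value below $T_{0}$. We take
$T_{0}=m_{0}/(10+\ln m_{0})$, where equilibrium still holds and the first term
is negligible. With $\sqrt{g_{\ast}}\leq10$ and
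$\sigma_{0}=1.26\times10^{-9}$, we get $m_{0}Y_{\infty}>5.8\times10^{-10}$.

\emph{The required mixing angle.} By continuity, some
$\Gamma_{\ast}\in(\Gamma_{-},\Gamma_{+})$ gives the observed density. It remains
to check that the corresponding $\theta$ lies in the range (\ref{range}). For
$m_{1}\geq2$ the perturbative spectator model \cite{Winkler} gives
\begin{equation}
\Gamma_{h}\geq\frac{m_{1}}{8\pi v^{2}}\left(m_{\mu}^{2}\beta_{\mu}^{3}+3m_{s}^{2}\beta_{K}^{3}+m_{\tau}^{2}\beta_{\tau}^{3}\right)+\Gamma_{gg},
\label{width}
\end{equation}
where $m_{s}=0.095$ and $\beta_{j}=\mathrm{Re}\,(1-4m_{j}^{2}/m_{1}^{2})^{1/2}$.
For $m_{1}\leq3.8$, the first two terms exceed $1.3\times10^{-8}m_{0}^{3}$, and
$\Gamma_{gg}\geq\alpha_{s}^{2}m_{1}^{3}/8\pi^{3}v^{2}>2.8\times10^{-8}m_{0}^{3}$
with $\alpha_{s}\geq0.23$. For larger $m_{1}$ in our range, the $\tau$ term
alone exceeds $5\times10^{-8}m_{0}^{3}$. Thus
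$\Gamma_{h}>4.1\times10^{-8}m_{0}^{3}$, and $\Gamma_{\ast}<\Gamma_{+}$ implies
$\theta<5\times10^{-3}$.

This completes the main result. \emph{For every $m_{0}$ from 1 to 5 GeV, the
couplings (\ref{family}) with the splitting (\ref{Delta}) admit a mixing angle
for which $S_{0}$ is all of the DM and the EWPT is strongly first order.}

\emph{Late annihilation.} For an estimate of $\Gamma_{\ast}$, one can treat
(\ref{Ybound}) as an equality and start it at chemical decoupling. For $m_{0}=1$
this happens at $m_{0}/T\simeq18$, with $m_{0}Y\simeq1.3\times10^{-8}$, and
gives $\Gamma_{\ast}\simeq3\times10^{-13}$. In this estimate $u$ passes $3/2$ at
$T\simeq6$ MeV, and earlier for heavier DM. Resonant annihilation is therefore
exponentially suppressed by the time of nucleosynthesis.

At recombination and in galaxies only the off-shell process remains:
\begin{equation}
\sigma v_{rel}=\frac{g_{1}^{2}\,\Gamma}{m_{0}(m_{1}^{2}-4m_{0}^{2})^{2}}
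\lesssim2\times10^{-30}m_{0}^{2}\ \mathrm{cm^{3}/s}.
\end{equation}
This is at least thirty times below the Planck limit
$f_{eff}\,\sigma v_{rel}<3.2\times10^{-28}m_{0}$ cm$^{3}$/s \cite{Planck}, even
for a deposition efficiency $f_{eff}=1$.

\emph{Direct detection.} The spin independent nucleon cross section is
\cite{CKSW}
\begin{equation}
\sigma_{det}=\frac{f_{N}^{2}m_{N}^{4}\,\mathcal{A}^{2}}{4\pi v^{2}(m_{0}+m_{N})^{2}},\qquad
\mathcal{A}=\frac{g_{1}\sin\theta}{m_{1}^{2}}+\frac{g_{2}\cos\theta}{m_{2}^{2}},
\end{equation}
with $f_{N}=0.3$ and $m_{N}=0.94$. From (\ref{gi}),
\begin{equation}
\sigma_{det}\simeq3.9\times10^{-47}\left(\frac{m_{0}^{2}+1950\,\theta}{m_{0}+m_{N}}\right)^{2}\mathrm{cm}^{2}
<1.4\times10^{-45}\ \mathrm{cm}^{2}.
\end{equation}
The XENONnT limit at 5 GeV is $6.0\times10^{-45}$ cm$^{2}$ \cite{XENON}. LZ is
comparable there \cite{LZ}, and the limits weaken at lower mass. The whole range
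is thus allowed. At 5 GeV the prediction is at least $6.8\times10^{-46}$
cm$^{2}$.

One may ask whether interference between $h_{1}$ and $h_{2}$ could hide heavier
DM of this kind. Leave the family (\ref{family}) and assume only
$\lambda_{\chi S}\geq0$ and $m_{1}\leq m_{2}$. In a phase with $z=0$, the
condition $\partial V/\partial y\geq0$ gives
\begin{equation}
2\frac{\partial V}{\partial z}\geq(1-\omega)m_{0}^{2}-\hat{\lambda}\left(v^{2}-x-\frac{T^{2}}{3}\right),\qquad
\hat{\lambda}=\lambda_{hS}-\frac{\lambda_{h\chi}\lambda_{\chi S}}{\lambda_{\chi}},\qquad
\omega=\frac{\lambda_{\chi S}T^{2}}{12m_{0}^{2}}\left(2+\frac{\lambda_{\chi S}}{\lambda_{\chi}}\right).
\end{equation}
For $x\leq v^{2}$ and $T\leq\sqrt{3}\,v$, such a phase can become unstable
towards $S_{0}$ only if $|\hat{\lambda}|v^{2}>(1-\omega)m_{0}^{2}$. This extends
a condition known for one singlet \cite{KRS}. Inverting the mass matrix shows
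that the same coupling controls scattering:
$\mathcal{A}=2v\hat{\lambda}(\sin^{2}\theta/m_{1}^{2}+\cos^{2}\theta/m_{2}^{2})$.
For $\omega<1$, the instability therefore requires
\begin{equation}
\sigma_{det}\geq9.7\times10^{-48}\,\frac{(1-\omega)^{2}m_{0}^{4}}{(m_{0}+m_{N})^{2}}\ \mathrm{cm}^{2}.
\end{equation}
At 9 GeV this is $6\times10^{-46}(1-\omega)^{2}$ cm$^{2}$, while the LZ limit is
about $10^{-46}$ cm$^{2}$ \cite{LZ}. Unless $\omega$ is of order one, this route
to the EWPT cannot be extended to 9 GeV.

\section{Possible signal at B factories}

For $m_{0}<2.39$ the decay $B^{+}\rightarrow K^{+}h_{1}$ is open, and it is
followed by $h_{1}\rightarrow S_{0}S_{0}$. Its branching ratio is \cite{Winkler}
\begin{equation}
\mathcal{B}_{S_{0}}=\tau_{B}\sin^{2}\theta\left(\frac{3\bar{m}_{t}^{2}|V_{tb}V_{ts}|}{32\pi^{2}v^{3}}\right)^{2}
\frac{(m_{B}^{2}-m_{K}^{2})^{2}f_{0}^{2}\,p_{K}}{8\pi m_{B}^{2}}.
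\end{equation}
Here $\tau_{B}$ is the $B^{+}$ lifetime, $p_{K}$ is the kaon momentum,
$\bar{m}_{t}\simeq165$ is the running top mass, and
$f_{0}\simeq0.33/(1-m_{1}^{2}/37.5)$ is the form factor. Numerically,
$\mathcal{B}_{S_{0}}\simeq0.42\,\theta^{2}$ at $m_{1}=2$, and
$\mathcal{B}_{S_{0}}\lesssim0.5\,\theta^{2}$ at all masses.

A fit of the Belle II likelihood to a narrow invisible resonance prefers a mass
of $2.1_{-0.1}^{+0.2}$ GeV and a branching ratio of
$9.2_{-3.4}^{+1.8}\times10^{-6}$ \cite{Gartner}. To match it, take $m_{0}=1$ and
$\theta=4\times10^{-3}$, so that $\mathcal{B}_{S_{0}}\simeq7\times10^{-6}$, and
let $m_{1}$ vary. At $m_{1}=2.005$, Eq.~(\ref{width}) with $\alpha_{s}=0.30$
gives $\Gamma\simeq1.4\times10^{-12}$. This exceeds $\Gamma_{+}$, so the DM is
underabundant by (\ref{Ybound}). At $m_{1}=2.1$ we have
$\Gamma\simeq1.7\times10^{-12}$ and $\sigma_{0}\simeq4.8\times10^{-9}$. Equation
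(\ref{over}), with $T_{0}=m_{0}/15$ and $\sqrt{g_{\ast}}\leq4.4$, then gives
$m_{0}Y_{\infty}>5\times10^{-10}$.

Some $m_{1}$ between these two values gives the observed density. This point
lies in the range (\ref{range}). It therefore has a strong EWPT, the correct
relic density, and a mass and rate inside the $68\%$ intervals of the fit.

For the other open masses, with the splitting (\ref{Delta}), our bound on
$\theta$ gives $\mathcal{B}_{S_{0}}<1.3\times10^{-5}$. The estimate
$\Gamma_{\ast}\simeq3\times10^{-13}m_{0}^{3}$ gives
$\mathcal{B}_{S_{0}}\lesssim4\times10^{-6}$. This is near the sensitivity of the
dedicated Belle search \cite{Belle}, which vetoes the region around 2 GeV. We
have not compared with its limit mass by mass, and it may exclude part of the
interval $1.05<m_{0}<2.39$ for this splitting.

\section{Light Higgs and collider constraints}

Since $h_{1}$ decays almost entirely into DM, both new decays of the 125 GeV
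boson are invisible. For small $\theta$,
\begin{equation}
\Gamma(h_{2}\rightarrow S_{0}S_{0})\simeq\frac{m_{0}^{4}}{2\pi v^{2}m_{2}},\qquad
\Gamma(h_{2}\rightarrow h_{1}h_{1})\simeq\frac{\theta^{2}m_{2}^{3}}{32\pi v_{1}^{2}}.
\end{equation}
With a SM width of 4.1 MeV,
\begin{equation}
Br(h_{2}\rightarrow\text{invisible})\simeq5\times10^{-6}m_{0}^{4}+1.3\times10^{3}\,\theta^{2}<4\%.
\end{equation}
This is below the ATLAS limit of $10.7\%$ \cite{ATLAS}. The Belle II solution
predicts about $2\%$, which an $e^{+}e^{-}$ Higgs factory would test.

The production of $h_{1}$ at LEP is scaled by
$\sin^{2}\theta\leq2.5\times10^{-5}$, orders of magnitude below the decay-mode
independent OPAL limit \cite{OPAL}. Its visible decays are further suppressed by
$\Gamma/\Gamma_{inv}$. In particular,
$Br(B^{+}\rightarrow K^{+}h_{1})\,Br(h_{1}\rightarrow\mu^{+}\mu^{-})<10^{-10}$,
below the strongest LHCb limit of $2\times10^{-10}$ \cite{LHCb}.

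\section{Conclusion}

A 125 GeV Higgs boson does not prevent the two-singlet model from having both
light thermal DM and a strongly first order EWPT. For every DM mass from 1 to 5
GeV we found couplings for which the DM field condenses first. The Higgs field
must then jump from zero to more than 171 GeV, at a temperature between 80 and
130 GeV, and the same DM field later freezes out with the observed density. The
solutions can be tested by xenon detectors near 5 GeV, by $B$ decays below 2.4
GeV, and by invisible Higgs decays. At 1 GeV they can account for the Belle II
excess.

The results rest on the one-loop potential (\ref{Veff}), the moment equations
(\ref{boltz}) and the spectator width (\ref{width}). They require $m_{1}$ to lie
close to $2m_{0}$. The model supplies the departure from equilibrium needed for
baryogenesis, but a new source of CP violation must still be added.

\end{document}
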